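# The Communication Cost of Deduction in Any Finite Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

Lastras et al. determined how many bits a sender must spend so that a receiver can prove a logic sentence, when knowledge may be an arbitrary set of models. They left open what happens when knowledge is structured, when it must be pooled, when it may conflict, and when only the receiver knows the query.

We determine the worst-case cost of deciding entailment in these settings, for every language with finitely many models. The answer is tight up to a factor polynomial in $m$, the number of bits that name one model. Let $h$ be the largest number of premises that can be jointly needed to entail the query. Two parties must exchange at least $h$ bits, and $O(hm^3)$ bits suffice, although a single premise may take exponentially many bits to describe. For $k$ parties, $O(khm^3\log k)$ bits suffice, and $\Omega(kh)$ can be necessary whenever $k\le h/2$. The same proof determines the Tverberg numbers of every finite convexity space up to logarithmic factors.

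## 1 Introduction and summary of contributions

In Shannon's model of communication, the receiver reproduces a message. A receiver who can reason may need much less, namely whatever lets him draw the desired conclusion. Lastras et al. [1] made this idea precise by identifying a sentence with its set of models $\kappa(\mathtt s)\subseteq\mathcal M$. They obtained costs of the form $|\mathcal M|\Lambda$, where $\Lambda$ is an entropy-like function of the sizes of these sets.

With $m$ propositions, $|\mathcal M|=2^m$. This scale is correct when models are included in a sentence independently at random. But knowledge is usually expressed in a restricted language, and the example that motivates [1], Feynman's one-sentence summary of science, calls for a far shorter message. Which property of a language makes short messages sufficient?

There is a natural candidate. If a conclusion never depends on more than $h$ premises, one might send only those premises. Two obstacles stand in the way. A party may not know which of her premises matter, and each premise may itself be exponentially long. We show that both obstacles can be removed in every language.

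### 1.1 Our contributions

We prove that the two-party cost of deciding entailment lies between $h$ and $O(hm^3)$. We assume nothing about the syntax of the language or the number of its sentences. The conversation ends with either a countermodel or one consequence of each party's knowledge, and in the latter case these consequences together prove the query.

For entailment questions in the worst case, this settles up to a factor $O(m^3)$ three scenarios proposed in [1, Section 8.3]: collaboration, consultancy, and unawareness of conflict. It also gives the cost of the "less is more" problem of [1] in every language.

Our protocol works for any number $k$ of parties. The product $kh$ in its cost is necessary for $k\le h/2$. We also show that every language has a public list of briefly indexed sentences that can replace the parties' actual knowledge in any deduction of the query.

As in the coding theorems of [1], only communication is charged. We make no claim about running time.

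### 1.2 Relation to other work

The closest work is that of Lovász and Saks [2] on deciding whether two elements of a lattice have a nontrivial meet. In our terms, they give a two-party protocol of cost $O(m\log 2\sigma)$, where $\sigma$ counts the nonzero values of a Möbius function. Our first step bounds $\sigma$ in terms of $h$ and $m$. Combined with [2], this already gives the two-party decision bound. Our second step is an entropy argument that gives nearly linear dependence on $k$.

Kane, Livni, Moran and Yehudayoff [3] study the same parameter, which they call coVC dimension, for testing whether $n$ labeled examples fit a hypothesis class. Their protocol transmits $\widetilde O(dh^2\log n)$ *examples*, where $d$ is the VC dimension. It covers infinite classes, but charges one unit per example regardless of its length. For a finite class $\mathcal H$, we obtain $O(h\log^3|\mathcal H|)$ *bits*.

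Related protocols and compression results use Euclidean geometry [4] or bounds on shattering [5]. Reasoning by exchanging consequences is studied in [6].

We borrow several ideas. Announcing models follows the clique versus independent set protocol of Yannakakis [7]. Our bound on $\sigma$ combines Weisner's identity [8] with the classical centerpoint argument; a related halving argument appears in [9]. Maximizing entropy over a support comes from Strassen [10], our weights are those of the Hart–Mas-Colell potential [11], and the greedy analysis follows [12]. Our multiparty lower bound uses the sink function of [13].

### 1.3 Outline of the remainder of the paper

Section 2 fixes the model and Section 3 summarizes the results. Section 4 gives formal statements and proofs. Section 5 treats convexity spaces, and Section 6 lists what remains open.

## 2 Mathematical preliminaries

### 2.1 Logic Systems and fragments

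A Logic System [1] has a language $\mathcal L$, a finite set of models $\mathcal M$, and maps $\kappa:\mathcal L\to\mathcal P(\mathcal M)$ and $\ell:\mathcal P(\mathcal M)\to\mathcal L$. They satisfy
$$\kappa(\ell(M))=M,\qquad \mathtt s\vdash\mathtt t\iff\kappa(\mathtt s)\subseteq\kappa(\mathtt t).$$
The set $\kappa(\mathtt s)$ is the *kernel* of $\mathtt s$. We assume $|\mathcal M|\ge2$ and write $m=\lceil\log_2|\mathcal M|\rceil$ and $\bot=\ell(\emptyset)$.

A *fragment* is any subset $\mathcal F\subseteq\mathcal L$. A *knowledge base* is a finite set $\mathtt S\subseteq\mathcal F$. Its kernel is $\kappa(\mathtt S)=\bigcap_{\mathtt s\in\mathtt S}\kappa(\mathtt s)$, and $\mathtt S\vdash\mathtt q$ means $\kappa(\mathtt S)\subseteq\kappa(\mathtt q)$. A public query $\mathtt q\in\mathcal L$ is always assumed to be entailed by some knowledge base, but not by the empty one.

**Definition 1.** The *premise number* $h=h(\mathcal F,\mathtt q)$ is the largest size of a knowledge base that entails $\mathtt q$ while none of its proper subsets does.

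**Example 1.** If $\mathcal F=\mathcal L$, then $h(\mathcal F,\bot)=|\mathcal M|$, since each premise can exclude a single model. This is the scale of the bounds in [1]. For Horn clauses on $m$ propositions, forward chaining gives $h(\mathcal F,\bot)\le m+1$.

### 2.2 Closed sets

Let $\mathcal X=\mathcal M\setminus\kappa(\mathtt q)$ and $N=|\mathcal X|$. We call the elements of $\mathcal X$ *points*. The *closed sets* are the members of
$$\mathcal C=\{\kappa(\mathtt S)\cap\mathcal X:\mathtt S\text{ a knowledge base}\}.$$
This family contains $\emptyset$ and $\mathcal X$ and is closed under intersection. It has the following Helly property.

> **(H)** If a family of closed sets has empty intersection, then so does some subfamily with at most $h$ members.

Indeed, the corresponding knowledge bases jointly entail $\mathtt q$. At most $h$ of their sentences suffice, and these come from at most $h$ of the knowledge bases.

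We write $x\vee y$ for the smallest closed set containing $x\cup y$, and $x\vee p$ for $x\vee\{p\}$. Tuples are compared and joined coordinatewise. For a tuple $y$ and a point $p$, the tuple $y\vee p$ joins $p$ to every coordinate.

### 2.3 Information-theoretic notation

Entropy $H$ is measured in nats and communication in bits. For $J\subseteq[k]=\{1,\dots,k\}$, we write $Y_J=(Y_i)_{i\in J}$, and $P_J$ for the law of $Y_J$ when $Y\sim P$. We use Gibbs' inequality, $H(Y)\le E\ln(1/Q(Y))$ for every distribution $Q$, together with its conditional form.

### 2.4 Communication setup

The parties agree in advance on $\mathcal F$, $\mathtt q$ and a protocol. Party $i\in[k]$ then receives a knowledge base $\mathtt S_i$. When $k=2$ we call the parties Alice and Bob.

They write bits on a public board, whose contents determine who speaks next and what the final output is. They must decide whether $\bigcup_i\mathtt S_i\vdash\mathtt q$. With $A_i=\kappa(\mathtt S_i)\cap\mathcal X$, this asks whether $\bigcap_iA_i=\emptyset$.

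Protocols are deterministic and never err, unless we say otherwise. Let $D_k(\mathcal F,\mathtt q)$ be the least possible worst-case number of bits written. We use two standard facts:

- The inputs that produce a given transcript form a product set.
- Transcripts are prefix-free. Hence, if each has probability at most $2^{-c}$, the expected cost is at least $c$.

## 3 Summary of information-theoretic contributions

Our main result is the following consequence of Theorems 2 and 3.

**Theorem 1 (The cost of deduction).** *For every Logic System, fragment $\mathcal F$, query $\mathtt q$ and $k\ge2$,*
$$h\ \le\ D_k(\mathcal F,\mathtt q)\ \le\ O(k\,h\,m^3\log k),$$
*where $h=h(\mathcal F,\mathtt q)$ and the implied constant is absolute. Moreover, for all integers $k,h$ with $3\le k\le h/2$, there is a fragment with premise number at most $h$ and $m=\lceil\log_2 kh\rceil$ for which $D_k\ge kh/6$.*

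The factor $m^3$ cannot be lowered below order $m^2$. To see this, take as models the vertices of a graph and two further elements $e,e'$. Allow the kernels $K\cup\{e\}$ for cliques $K$, and $I\cup\{e'\}$ for independent sets $I$. An inconsistent knowledge base contains a sentence of each kind, and these two leave at most one model, so $h\le3$. Yet deciding whether a clique meets an independent set can require $\Omega(m^2)$ bits ([15], sharpening [14]).

### 3.1 No need to know the query – Theorem 4

In the "less is more" scenario of [1], Alice knows what Bob must prove. In consultancy, only Bob knows it. Suppose that negations of queries can be expressed in the fragment. Then both problems cost $h(\mathcal F,\bot)$, up to a factor $O(m^3)$.

Conversation is essential for consultancy. In Horn logic, let Alice hold the clauses $\neg\bigwedge_{j\in T}\mathtt X_j$ for an arbitrary family of $\lfloor m/2\rfloor$-element sets $T$. Let Bob ask whether one such clause follows. It does exactly when it belongs to Alice's family. A single message from Alice therefore needs $\binom m{\lfloor m/2\rfloor}$ bits, although $h\le m+1$.

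### 3.2 A phrasebook for every language – Theorem 5

For every fragment and query there is a public list of sentences, indexed by $O(h^2m^3\log 2h)$ bits, with the following property. Whenever a group of any size can prove the query, at most $h$ of its members can do so by contributing one listed consequence each. Such a list also reduces the conversation to $m$ turns per party.

## 4 Formal information-theoretic results

### 4.1 Lower bounds

**Theorem 2.**

*(a) For every fragment, query and $k\ge2$, there is an input distribution under which every protocol has expected cost at least $h$. Randomized protocols with error at most $1/3$ require $\Omega(h)$ bits in the worst case.*

*(b) For all integers $3\le k<h$, there is a fragment of Propositional Logic on $\lceil\log_2kh\rceil$ variables with $h(\mathcal F,\bot)\le h$, and an input distribution under which every $k$-party protocol has expected cost at least $(k-2)(h-k)$.*

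**Proof.** (a) Let $\{\mathtt s_1,\dots,\mathtt s_h\}$ minimally entail $\mathtt q$, and put $\mathtt S_X=\{\mathtt s_j:j\in X\}$. Then
$$\mathtt S_X\cup\mathtt S_{X'}\vdash\mathtt q\iff X\cup X'=[h].\tag{1}$$
Choose $X\subseteq[h]$ uniformly. Give Alice $\mathtt S_X$, give Bob $\mathtt S_{[h]\setminus X}$, and give any other parties the empty knowledge base.

Suppose $X$ and $X'$ produce the same transcript. The product property and (1) give $X'\subseteq X$ and $X\subseteq X'$. Each transcript therefore has probability at most $2^{-h}$.

By (1), a protocol also decides whether the complements of $X$ and $X'$ are disjoint. Deciding disjointness of two subsets of $[h]$ with error $1/3$ requires $\Omega(h)$ bits [16].

(b) Put $t=h-k$ and index the parties by $\mathbb Z_k$. Color the edge $\{u,v\}$ of the complete graph on $\mathbb Z_k$ with $u+v$. Each vertex meets at most one edge of each color.

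Name $k(t+1)\le kh$ of the truth assignments as $(c,v)\in[t]\times\mathbb Z_k$ and $e_j$ for $j\in\mathbb Z_k$. For every tuple $T=(T_1,\dots,T_t)$ of tournaments on $\mathbb Z_k$ and every color $i$, include a sentence $\mathtt s_{i,T}$ with kernel
$$\{(c,v):v\text{ is not the tail of an arc of color }i\text{ in }T_c\}\ \cup\ \{e_j:j\ne i\}.$$

An inconsistent knowledge base contains a sentence of each color $i$, since it must exclude $e_i$. Choose one of each color. They depend on disjoint sets of edges, so they arise from a common tuple $T$. Their common models are the pairs $(c,v)$ for which $v$ is a sink of $T_c$. There are at most $t$ of these, and at most $t$ further sentences exclude them. Thus $h(\mathcal F,\bot)\le k+t=h$.

A tournament has at most one sink, so the number of tournaments without a sink is
$$2^{\binom k2}(1-k2^{1-k})\ge2^{\binom k2-2}.$$
Choose $T_1,\dots,T_t$ independently and uniformly among these, and give $\{\mathtt s_{i,T}\}$ to party $i$. The pooled knowledge is inconsistent.

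Fix a transcript that occurs. For each $(c,v)$, some party $i$ excludes $(c,v)$ on all her inputs that are compatible with the transcript. Otherwise the product property would give a consistent input with the same transcript.

The transcript therefore forces the edge of color $i$ at $v$ to point away from $v$ in $T_c$. Since an edge has only one tail, it fixes $k$ distinct edges in each tournament. Its probability is at most $2^{-t(k-2)}$. $\square$

### 4.2 A short inclusion–exclusion formula

The upper bound starts from a formula for the indicator of the empty set. Define $\mu:\mathcal C\to\mathbb Z$ recursively by
$$\sum_{u\in\mathcal C,\ u\subseteq x}\mu(u)=\mathbf 1[x=\emptyset]\qquad(x\in\mathcal C),$$
and let $\sigma$ be the number of $u$ with $\mu(u)\ne0$.

Fix $k\ge1$. A *state* is a tuple $a\in\mathcal C^k$. In the protocol, $a_i$ will be the part of $A_i$ that is publicly known. For $y\in\mathcal C^k$ put
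$$c_a(y)=\sum_{u\,:\,(u\vee a_1,\dots,u\vee a_k)=y}\mu(u),\qquad \mathcal T_a=\{y:c_a(y)\ne0\}.$$
Clearly $|\mathcal T_a|\le\sigma$, and every $y\in\mathcal T_a$ satisfies $y\ge a$.

**Lemma 1.**

1. *$\mathcal T_a$ is nonempty if and only if $\bigcap_ia_i=\emptyset$.*
2. *If $b\ge a$, then $\mathcal T_b\subseteq\{y\vee b:y\in\mathcal T_a\}$.*
3. *For every point $p$ and every $y\in\mathcal T_a$, there is $y'\in\mathcal T_a$ with $y'\ne y$ and $y'\vee p=y\vee p$.*

**Proof.** For every state $x\ge a$,
$$\sum_{y\le x}c_a(y)=\sum_{u\subseteq\bigcap_ix_i}\mu(u)=\mathbf 1\Big[\bigcap_ix_i=\emptyset\Big].$$
If $\bigcap_ia_i=\emptyset$, taking $x=a$ gives $c_a(a)=1$. Otherwise all these sums vanish, and taking $x$ minimal in $\mathcal T_a$ would give a contradiction. This proves part 1.

For $b\ge a$, the definition gives
$$c_b(z)=\sum_{y\,:\,y\vee b=z}c_a(y),$$
which proves part 2. For $b=a\vee p$, the left side is zero by part 1. The right side then cannot have exactly one nonzero term, which proves part 3. $\square$

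The next lemma is the only step of the protocol's analysis that uses (H).

**Lemma 2.** $\ln\sigma\le(1+h\ln N)\ln(N+1)=O(hm^2)$.

**Proof.** Let $x\ne\emptyset$ satisfy $\mu(x)\ne0$. Call a closed subset of $x$ *large* if it has more than $(1-1/h)|x|$ points. Any $h$ large sets have a common point, because together they omit fewer than $|x|$ points of $x$. By (H), some point $p$ lies in every large set, including $x$ itself.

Apply Lemma 1(3) with $k=1$ and $a=\emptyset$. It gives $y\ne x$ with $\mu(y)\ne0$ and $y\vee p=x$. Then $y\subseteq x$ and $p\notin y$, so $y$ is not large:
$$|y|\le(1-1/h)|x|.$$

Repeat with $y$ in place of $x$. The empty set is reached in at most $1+h\ln N$ steps. Hence $x$ is the smallest closed set containing some set of at most $1+h\ln N$ points. There are at most $(N+1)^{1+h\ln N}$ such sets of points, counting the empty one. $\square$

### 4.3 An entropy for the state of the conversation

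When party $i$ announces a point of $A_i$, some values in the $i$th coordinate of $\mathcal T_a$ merge. If all parties announced the same point, every term would cancel. We need a measure of progress that detects each party's share of this cancellation.

Put
$$\alpha=\sum_{j=1}^k\frac1j,\qquad w_J=\frac1{\alpha\,|J|\binom k{|J|}}\quad(\emptyset\ne J\subseteq[k]).$$
These weights sum to one. When $\mathcal T_a\ne\emptyset$, define
$$F(P)=H(Y)+\sum_Jw_JH(Y_J),\qquad \Phi(a)=\max_PF(P),$$
where $P$ ranges over distributions on $\mathcal T_a$ and $Y\sim P$. Then
$$0\le\Phi(a)\le2\ln\sigma.\tag{2}$$

For each such state, fix a maximizer in advance. In the rest of this subsection, $P$ is the maximizer for $a$.

**Lemma 3.** *Every $y\in\mathcal T_a$ has $P(y)>0$, and*
$$\ln\frac1{P(y)}+\sum_Jw_J\ln\frac1{P_J(y_J)}=\Phi(a).\tag{3}$$
*Consequently, for every nonempty $U\subseteq\mathcal T_a$,*
$$F(P(\,\cdot\mid U))\ge\Phi(a)+2\ln P(U).\tag{4}$$

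**Proof.** Suppose $P(y)=0$, and mix in a point mass at $y$ with small weight $\delta$. Then $H(Y)$ rises by $\delta\ln(1/\delta)-O(\delta)$. By concavity, the other terms of $F$ fall by at most $O(\delta)$. This contradicts maximality.

The maximum is therefore interior, so all partial derivatives of $F$ are equal. The derivative with respect to $P(y)$ is the left side of (3) minus $2$. Thus that left side is constant, and averaging it over $P$ shows that the constant is $F(P)$.

Conditioning on $U$ multiplies each probability, and each marginal probability, by at most $1/P(U)$. Averaging (3) over $P(\,\cdot\mid U)$ now gives (4). $\square$

For $b\ge a$ and $y\in\mathcal T_a$, we measure the merging caused by $b$ through
$$\Delta_b(y)=\sum_Jw_J\ln\frac{P\big((Y\vee b)_J=(y\vee b)_J\big)}{P(Y_J=y_J)},\qquad Z(b)=E_P\,e^{-\Delta_b(Y)}.$$
We have $\Delta_a=0$ and $Z(a)=1$. Also, $\Delta_b(y)$ is nondecreasing in $b$.

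**Lemma 4.** *If $b\ge a$ and $\mathcal T_b\ne\emptyset$, then $\Phi(b)\le\Phi(a)+\ln Z(b)$.*

**Proof.** Let $Q$ be the law of $Y\vee b$ under $P$. On its support, put $\omega(z)=\prod_JQ_J(z_J)^{-w_J}$. By Lemmas 1(2) and 3, this support contains $\mathcal T_b$.

For any distribution $R$ on $\mathcal T_b$, Gibbs' and Jensen's inequalities give
$$F(R)\le E_{z\sim R}\ln\frac{\omega(z)}{R(z)}\le\ln\sum_{z\in\mathcal T_b}\omega(z)\le\ln\sum_{y\in\mathcal T_a}\omega(y\vee b).$$
By (3), $\omega(y\vee b)=e^{\Phi(a)}P(y)e^{-\Delta_b(y)}$. The last sum is therefore $e^{\Phi(a)}Z(b)$. $\square$

Write $b[i,p]$ for the state obtained from $b$ by replacing $b_i$ with $b_i\vee p$. A *round* starting at $a$ consists of points $p_1,\dots,p_k$ and the states
$$b^0=a,\qquad b^i=b^{i-1}[i,p_i].$$
The distribution $P$ stays fixed throughout the round. Define
$$I_i=\{p\in\mathcal X:Z(b^{i-1}[i,p])\ge Z(b^i)\}.\tag{5}$$
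These are the points that would have made no more progress than $p_i$ at turn $i$.

The central fact is that a round with little progress yields a certificate.

**Lemma 5.** *Let $\eta=1/(128\alpha)$. If $Z(b^k)\ge1-\eta$, then $\bigcap_iI_i=\emptyset$.*

**Proof.** Suppose $p\in\bigcap_iI_i$. We construct a distribution on $\mathcal T_a$ whose value of $F$ exceeds $\Phi(a)$.

*Step 1: the point $p$ causes little merging.* Put
$$g_i=\Delta_{b^{i-1}[i,p]}-\Delta_{b^{i-1}}\ge0,\qquad g=\sum_ig_i,\qquad\Delta=\Delta_{b^k}.$$
Since $p\in I_i$ and $\Delta_{b^{i-1}}\le\Delta$,
$$Z(b^{i-1})-Z(b^i)\ge Z(b^{i-1})-Z(b^{i-1}[i,p])\ge E_P\big[e^{-\Delta}(1-e^{-g_i})\big].$$
Sum over $i$ and use $\sum_i(1-e^{-g_i})\ge1-e^{-g}$. This gives
$$\eta\ge E_P\big[e^{-\Delta}(1-e^{-g})\big]\ge E_P[1-e^{-g}]-E_P[1-e^{-\Delta}].$$
The last expectation is $1-Z(b^k)\le\eta$, so $E_P[1-e^{-g}]\le2\eta$.

Let $\tau=1/(8\alpha)$ and $U=\{y:g(y)\le\tau\}$. Since $1-e^{-\tau}\ge3\tau/4$, Markov's inequality gives $P(U)\ge5/6$. Put $P'=P(\,\cdot\mid U)$ and let $H'$ denote entropy under $P'$. By (4),
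$$F(P')\ge\Phi(a)-2\ln(6/5).\tag{6}$$

*Step 2: joining $p$ loses little entropy.* Put $W=Y\vee p$. Fix $i$ and put $V=Y\vee b^{i-1}$. The $i$th coordinate of $b^{i-1}$ is still $a_i$, so $V_i=Y_i$. By the definition of $\Delta_b$,
$$g_i(Y)=\sum_{J\ni i}w_J\ln\frac1{P(Y_i\mid W_i,V_{J\setminus i})}.$$
Apply Gibbs' inequality, and then use that $V_{J\setminus i}$ is a function of $Y_{J\setminus i}$:
$$E_{P'}\,g_i\ge\sum_{J\ni i}w_JH'(Y_i\mid W_i,V_{J\setminus i})\ge\sum_{J\ni i}w_JH'(Y_i\mid W_i,Y_{J\setminus i}).$$

Let $\beta_j$ be the average of $H'(Y_i\mid W_i,Y_{J\setminus i})$ over the $j\binom kj$ pairs $(i,J)$ with $i\in J$ and $|J|=j$. Summing the last display over $i$ gives
$$\frac1\alpha\sum_{j=1}^k\beta_j\le E_{P'}\,g\le\tau,\qquad\text{so}\qquad\sum_{j=1}^k\beta_j\le\frac18.$$

For any ordering $i_1,\dots,i_j$ of a set $J$, the chain rule gives
$$H'(Y_J\mid W_J)\le\sum_{r=1}^jH'(Y_{i_r}\mid W_{i_r},Y_{i_1},\dots,Y_{i_{r-1}}).$$
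Average over all ordered $j$-element subsets of $[k]$. The average of $H'(Y_J\mid W_J)$ over $|J|=j$ is then at most $\beta_1+\dots+\beta_j\le1/8$.

The case $j=k$ gives $H'(Y\mid W)\le1/8$. Since $w_J$ depends only on $|J|$, we also have $\sum_Jw_JH'(Y_J\mid W_J)\le1/8$. As $W_J$ is a function of $Y_J$,
$$F(P')\le H'(W)+\sum_Jw_JH'(W_J)+\frac14.\tag{7}$$

*Step 3: cancellation supplies a further bit.* Define $P''$ by drawing $W$ as under $P'$, and then drawing $Y$ uniformly from $\{y\in\mathcal T_a:y\vee p=W\}$. By Lemma 1(3), this set has at least two elements. Therefore
$$F(P'')\ge H'(W)+\ln2+\sum_Jw_JH'(W_J).$$
Combining this with (6) and (7) gives
$$F(P'')\ge\Phi(a)+\ln2-\tfrac14-2\ln(6/5)>\Phi(a)+0.07,$$
which contradicts the definition of $\Phi(a)$. $\square$

### 4.4 Collaboration

Each party now repeatedly announces whichever of her points makes the most progress. Lemma 4 limits the number of productive rounds, and Lemma 5 turns the first unproductive round into a proof.

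**Theorem 3.** *For every $k\ge1$, there is a protocol that decides whether $\bigcup_i\mathtt S_i\vdash\mathtt q$ using at most*
$$k+km(1+256\,\alpha\ln\sigma)=O(khm^3\log2k)$$
*bits. If the answer is no, the transcript determines a model of all the $\mathtt S_i$ that falsifies $\mathtt q$. If the answer is yes, the transcript determines sentences $\hat{\mathtt s}_1,\dots,\hat{\mathtt s}_k\in\mathcal L$ such that*
$$\mathtt S_i\vdash\hat{\mathtt s}_i\ \text{ for all }i,\qquad\{\hat{\mathtt s}_1,\dots,\hat{\mathtt s}_k\}\vdash\mathtt q.$$

**Proof.** Each party first reports whether $A_i=\emptyset$. If some party does, the answer is yes. In that case put $I_i=\emptyset$ for those parties and $I_i=\mathcal X$ for the others.

Otherwise start from $a=(\emptyset,\dots,\emptyset)$ and repeat the following steps.

1. Set $b^0=a$. For $i=1,\dots,k$, party $i$ announces a point $p_i\in A_i$ that minimizes $Z(b^{i-1}[i,p_i])$, with ties broken in a fixed order. Everyone sets $b^i=b^{i-1}[i,p_i]$.
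2. If the coordinates of $b^k$ have a common point, output the first such point and answer no.
3. Otherwise, if $Z(b^k)\ge1-\eta$, answer yes and output the sets $I_i$ of (5).
4. Otherwise, replace $a$ with $b^k$.

The states, the maximizer $P$ and the function $Z$ are all determined by the transcript. Step 2 and Lemma 1(1) ensure that $\mathcal T_a\ne\emptyset$ whenever a round begins.

The set $A_i$ is closed and contains every point announced by party $i$. Hence it contains the $i$th coordinate of every state, and the output in step 2 is correct.

In step 3, the choice of $p_i$ gives $A_i\subseteq I_i$, and Lemma 5 gives $\bigcap_iI_i=\emptyset$. The answer yes is therefore correct. Whenever the answer is yes, the sentences
$$\hat{\mathtt s}_i=\ell\big(I_i\cup\kappa(\mathtt q)\big)$$
have the required properties.

By Lemma 4, each execution of step 4 lowers $\Phi$ by more than $\eta$. By (2), this happens at most $2\ln\sigma/\eta=256\,\alpha\ln\sigma$ times. Each round costs at most $km$ bits. Lemma 2 and $\alpha=O(\log2k)$ complete the proof. $\square$

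### 4.5 No need to know the query

Call a sentence $\mathtt Q$ *admissible* if $\mathcal M\setminus\kappa(\mathtt Q)$ is the kernel of a knowledge base. We denote such a knowledge base by $\neg\mathtt Q$.

**Theorem 4.** *Suppose some knowledge base is inconsistent, and let $h=h(\mathcal F,\bot)$. Each of the following tasks can be performed with $O(hm^3)$ bits on every input. Each requires at least $h$ bits on average under some distribution.*

*(a) **Conflict.** Alice holds a knowledge base $\mathtt S$ and Bob holds a knowledge base $\mathtt R$. They decide whether $\mathtt S\cup\mathtt R$ is consistent.*

*(b) **Consultancy.** Alice holds $\mathtt S$. Bob holds $\mathtt R$ and an admissible query $\mathtt Q$. They decide whether $\mathtt S\cup\mathtt R\vdash\mathtt Q$.*

*(c) **Less is more.** Alice holds $\mathtt S$ and an admissible $\mathtt Q$ with $\mathtt S\vdash\mathtt Q$. She sends one word of a prefix-free code. From this word alone, Bob obtains a sentence $\hat{\mathtt S}$ with $\mathtt S\vdash\hat{\mathtt S}\vdash\mathtt Q$.*

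**Proof.** The lower bounds in (a) and (b) follow from Theorem 2(a), taking $\mathtt Q=\bot$ in (b).

For (c), use the notation of that proof. Choose $X$ uniformly and take $\mathtt S=\mathtt S_X$ and $\neg\mathtt Q=\mathtt S_{[h]\setminus X}$. If one codeword serves both $X$ and $X'$, then $\mathtt S_X\cup\mathtt S_{[h]\setminus X'}$ is inconsistent. By (1), $X'\subseteq X$, and by symmetry $X=X'$. The expected length is therefore at least $h$.

For the upper bounds, apply Theorem 3 with the public query $\bot$. In (a), the inputs are $\mathtt S$ and $\mathtt R$. In (b), they are $\mathtt S$ and $\mathtt R\cup\neg\mathtt Q$. In (c), Alice simulates the protocol on $\mathtt S$ and $\neg\mathtt Q$ and sends the transcript. Bob takes $\hat{\mathtt S}=\hat{\mathtt s}_1$. Its kernel contains $\kappa(\mathtt S)$ and is disjoint from $\kappa(\hat{\mathtt s}_2)\supseteq\mathcal M\setminus\kappa(\mathtt Q)$. $\square$

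### 4.6 A phrasebook for every language

**Theorem 5.** *Fix $\mathcal F$, $\mathtt q$ and $k$, and put $n=\min\{k,h\}$. There is a list of at most $2^B$ sentences, where $B=O(nhm^3\log2n)$, with the following property. Whenever $\bigcup_i\mathtt S_i\vdash\mathtt q$, some $n$ parties each entail a listed sentence, and these sentences jointly entail $\mathtt q$.*

*Moreover, entailment can be decided with at most $m$ turns per party and $O(m(k+nB))$ bits. This is $O(hm^4)$ for two parties, and $O(km+h^3m^4\log2h)$ for any number of parties.*

**Proof.** List all sets $I_i$ that occur in affirmative runs of the $n$-party protocol of Theorem 3, together with their sentences $\hat{\mathtt s}_i$. Counting transcripts gives the bound on $B$. If $\bigcap_iA_i=\emptyset$, then by (H) some $n$ of the $A_i$ have empty intersection. Running the protocol on those parties proves the first claim.

For the second claim, the parties maintain a public set $U\supseteq\bigcap_iA_i$, initially $\mathcal X$. They work in passes. Let $U_0$ be the value of $U$ at the start of a pass. In her turn, party $i$ looks for a listed set $I$ with
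$$A_i\subseteq I,\qquad|U\setminus I|\ge\frac{|U_0|}{2n}.$$
She announces its index, everyone replaces $U$ with $U\cap I$, and she repeats until no such set remains. A pass contains at most $2n$ announcements, so it costs at most $k+2n(B+1)$ bits.

Suppose $\mathtt q$ is entailed, and consider the $n$ listed sets given by the first claim. At the end of the pass, each omits fewer than $|U_0|/(2n)$ points of $U$. Since their intersection is empty, $|U|<|U_0|/2$.

After each pass, the parties therefore answer yes if $U=\emptyset$, answer no if $|U|\ge|U_0|/2$, and otherwise continue. As $N\le2^m$, they stop within $m$ passes. $\square$

## 5 A linkage with abstract convexity

Lemmas 1–5 apply to any *finite convexity space*. This is a family $\mathcal C$ of subsets of a finite set $\mathcal X$ that contains $\emptyset$ and $\mathcal X$ and is closed under intersection. The *hull* of a set is the smallest member of $\mathcal C$ containing it. The *Helly number* is the least $h$ for which (H) holds.

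The *Tverberg number* $r_k$ is the least $t$ such that any $t$ points, with repetition allowed, can be divided into $k$ parts whose hulls have a common point. The weak Eckhoff conjecture asks for $r_k=O(kr_2)$; see [19]. Pálvölgyi [17] proved that $r_k$ is linear in $k$, with a very large dependence on $r_2$. The polynomial bounds of [18, 19] assume separation by halfspaces.

Our protocol gives the conjectured order, up to logarithms of $k$ and $N$, without any separation assumption. It also replaces $r_2$ with the smaller number $h$. The lower bound below is classical [20].

**Theorem 6.** *In every convexity space with $N\ge2$ points and Helly number $h$, and for every $k\ge2$,*
$$h(k-1)<r_k\le O(hk\log k\,\log^2N).$$

**Proof.** Take a minimal family $C_1,\dots,C_h$ with empty intersection, and choose $v_j\in\bigcap_{l\ne j}C_l$. Use $k-1$ copies of each $v_j$. In any division into $k$ parts, for each $j$ some part contains no copy of $v_j$, and so its hull lies in $C_j$. The hulls therefore have no common point.

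For the upper bound, put $\rho=1+\lfloor256\,\alpha\ln\sigma\rfloor$ and take any sequence of $k\rho+1$ points. Run rounds from the empty state, updating $a$ after each round. At turn $i$, choose the unused term of the sequence that minimizes $Z$ and place it in part $i$. The coordinates of the state are the hulls of the parts. Stop when a round ends with these hulls having a common point.

After each of the first $\rho$ rounds, some term $p$ is still unused. It was available at every turn of that round, so $p\in\bigcap_iI_i$. Lemma 5 then gives $Z(b^k)<1-\eta$.

If the process had not stopped after $\rho$ rounds, Lemma 4 would show that $\Phi$ had fallen by more than $\rho\eta>2\ln\sigma$. This contradicts (2). Placing the unused terms in any part gives $r_k\le k\rho+1$, and Lemma 2 finishes the proof. $\square$

## 6 Future directions

**Sharper bounds.** For two parties, the largest possible ratio of cost to premise number lies between orders $m^2$ and $m^3$. For $h\ll k\ll h^3$, our upper and lower bounds differ by more than logarithmic factors.

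**Particular distributions.** Our upper bounds hold for every input, while our lower bounds hold for specific distributions. We do not determine the optimal expected cost for each distribution.

**Computation.** The sentences $\hat{\mathtt s}_i$ have short indices, but they need not be short formulas or belong to $\mathcal F$. It would be useful to know when they can be found efficiently.

## 7 Concluding remarks

The premise number is defined using entailment alone. Nevertheless, in every language with finitely many models, it determines the two-party cost of deduction up to the cube of the length of one model. In particular, a family of languages admits conversations of length polynomial in $m$ exactly when its irredundant deductions of the query use polynomially many premises, however long those premises are.
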